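\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\ve}{\mathbf e}
\newcommand{\vm}{\bm m}
\newcommand{\vxi}{\bm \xi}
\newcommand{\vo}{\bm 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ket}[1]{|#1\rangle}
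\newcommand{\dirac}[3]{\langle #1|\,#2\,|#3\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\pagestyle{plain}
\title{Localization and its breakdown in the disordered Holstein model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disordered Holstein model couples a particle in a random potential on $\Z^d$ to one harmonic oscillator per site. Mavi and Schenker proved localization below any given energy, if the oscillator bands do not overlap and the hopping $\gamma$ is below an unspecified threshold depending on that energy. We remove the condition on the bands and prove localization up to energies of order $\gamma^{-2/d}$, apart from logarithms, uniformly in the particle--oscillator coupling. The bounds hold in the operator norm on Fock space and imply pure point spectrum. We also show that the restriction on the energy cannot be dropped. For $d\ge2$, any nonzero hopping and any nonzero coupling, suitably excited oscillators let the particle tunnel over arbitrary distances with an amplitude bounded below.
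\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a quantum particle that moves in a random potential on $\Z^d$ and exchanges energy with a harmonic oscillator at each site. Mavi and Schenker \cite{MS} showed that the particle is localized at energies below a given $E$, under two hypotheses. The range of the potential must be smaller than the oscillator frequency, and the hopping must be below a threshold whose dependence on $E$ is not specified. Our main result dispenses with the first hypothesis and replaces the second by a power law: up to logarithms, a hopping of order $E^{-d/2}$ is allowed. It is natural to ask whether, for small hopping, dynamical localization holds with no restriction on the energy at all. We prove that for $d\ge2$ it does not.

For a single particle, Anderson localization \cite{An} can be proved in any dimension by multiscale analysis \cite{FS} or by fractional moments \cite{AM}; see the book \cite{AWbook}. Both methods extend to a fixed number of interacting particles \cite{AW,CS}. Much of the rigorous work on systems with unboundedly many excitations is about spin chains. It includes Imbrie's analysis \cite{Im}, the results on the droplet spectrum of the XXZ chain \cite{BW,EKS}, and the results of Elgart and Klein on fixed energy intervals for that chain \cite{EK1,EK2}. For the Holstein model the closest earlier work is \cite{MS}, together with the companion paper \cite{MS2}, which exhibits resonant tunneling between internal states in a simplified model. In the physics literature, numerical work in one dimension suggests that oscillators without dispersion leave the particle localized \cite{BTM}. On the other hand, there are general heuristic arguments that highly excited regions destabilize localization \cite{DHMS,DI}.

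We take the model from \cite{MS}. Let $\Lambda\subset\Z^d$ be finite or infinite, and let $\cF_\Lambda$ be the bosonic Fock space over $\ell^2(\Lambda)$, with vacuum $\Omega$, annihilation operators $b_u$ and number operator $N=\sum_ub_u^\dagger b_u$. The Hilbert space is $\cH=\ell^2(\Lambda;\cF_\Lambda)$. We write $X$ for the position of the particle, $P_S$ for the projection onto $X\in S$, and $P_x=P_{\{x\}}$. Distances $|x-y|$ are taken in the $\ell^1$ norm, and $x\sim y$ means $|x-y|=1$. The \emph{disordered Holstein Hamiltonian} is
\begin{equation}\label{eq:H}
H\ =\ \gamma\Delta_\Lambda+V+\omega N-\sum_{u\in\Lambda}P_u\,(\alpha b_u^\dagger+\bar\alpha b_u)+\frac{|\alpha|^2}{\omega},
\end{equation}
where
\begin{enumerate}
\item $\gamma>0$, $\omega>0$ and $\alpha\in\mathbb C$;
\item $\Delta_\Lambda=\deg-T$, with $T$ the adjacency operator of $\Lambda$ and $\deg(x)$ the number of neighbors of $x$ in $\Lambda$ (nothing changes if $\deg$ is replaced by $2d$);
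\item $V=\sum_xv_xP_x$, with independent $v_x$ that have a common bounded density $\rho$ supported in $[0,V_+]$.
\end{enumerate}
No relation between $V_+$ and $\omega$ is assumed. A simple form of our results is the following.

\begin{theorem}\label{thm:simple}
\begin{enumerate}
\item There is $c>0$, depending only on $d$, $\omega$ and $\rho$, with the following property. Let $\gamma<c$ and
\[
E_\gamma\ =\ c\,\gamma^{-2/d}\,\bigl(\log(1/\gamma)\bigr)^{-1-1/d}.
\]
Then $H$ almost surely has pure point spectrum in $[0,E_\gamma]$, and
\begin{equation}\label{eq:simple}
\E\Bigl(\sup_{t\in\R}\norm{P_x\,\e^{-\im tH}\,\one_{[0,E_\gamma]}(H)\,P_y}\Bigr)\ \le\ A\,\e^{-\mu|x-y|}
\end{equation}
for all $x,y\in\Lambda$, with $A<\infty$ and $\mu>0$ independent of $\Lambda$ and $\alpha$.
\item Let $\Lambda=\Z^d$ with $d\ge2$, let $\alpha\ne0$, and let $\gamma>0$ be arbitrary. If the spectral projection is omitted, the left side of \eqref{eq:simple} stays bounded away from zero as $|x-y|\to\infty$.
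\end{enumerate}
\end{theorem}

Part (1) is Thm.\ \ref{thm:DL} below with $\lambda=1$ and $k=\max(2,\lceil E_\gamma/\omega\rceil)$. Part (2) follows from Thm.\ \ref{thm:tunnel}. Our main estimate is Thm.\ \ref{thm:main}, a bound on the Green's function. To compare it with \cite{MS} we first recall the basis used there.

\subsection{The eigenbasis at zero hopping}
With $\beta=\alpha/\omega$ we have
\[
H=\gamma\Delta_\Lambda+V+\omega\cN,\qquad \cN=\sum_{u\in\Lambda}(b_u-\beta P_u)^\dagger(b_u-\beta P_u).
\]
A \emph{configuration} is a finitely supported function $\vm:\Lambda\to\N_0=\{0,1,\dots\}$. Let $\ket{\vm}\in\cF_\Lambda$ be the corresponding occupation number state, and set
\[
\ket{x,\vm}\ =\ \delta_x\otimes D_x(\beta)\ket{\vm},\qquad D_x(\beta)=\e^{\beta b_x^\dagger-\bar\beta b_x}.
\]
These vectors form an orthonormal basis of $\cH$, and $\cN\ket{x,\vm}=\sum_u\vm(u)\ket{x,\vm}$. The operator
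\[
H^{(0)}\ :=\ H+\gamma T\ =\ \gamma\deg+V+\omega\cN
\]
is diagonal in this basis. At zero hopping the spectrum lies in the bands $[j\omega,j\omega+V_+]$, $j\in\N_0$, which overlap when $V_+\ge\omega$. Note that $H\ge\omega\cN\ge0$ and that $H$ is self-adjoint on the domain of $N$.

\subsection{Localization}
Let $G(z)=(H-z)^{-1}$, and regard $G(x,y;z)=P_xG(z)P_y$ as an operator on $\cF_\Lambda$. Our bounds involve an integer $k\ge2$, which sets the range of energies, and a real parameter $\lambda\ge1$, which sets the rate of decay. We put
\[
\bS_k=\{z\in\mathbb C\setminus\R:\ \Re z\le k\omega\},\qquad K=k\log k,\qquad \kappa=\frac{\lambda^2}{\lambda+K}.
\]

\begin{theorem}\label{thm:main}
There is $c_0>0$, depending only on $d$, $\omega$ and $\rho$, such that if
\begin{equation}\label{eq:cond}
\gamma\ \le\ c_0\,\e^{-\lambda}\,k^{-d/2}(\log k)^{-(d+1)/2},
\end{equation}
then for all $0<s<1$, $z\in\bS_k$, $\Lambda\subset\Z^d$ and $x,y\in\Lambda$,
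\begin{equation}\label{eq:main}
\E\bigl(\norm{G(x,y;z)}^s\bigr)\ \le\ \e^{C(\lambda+K)}\,\e^{-c\kappa|x-y|}.
\end{equation}
The constants $C,c>0$ depend only on $d$, $\omega$, $\rho$ and $s$.
\end{theorem}

Decay in Fock space follows from \eqref{eq:main} with no further condition on $\gamma$. Define
\[
\Theta(x,\vm;y,\vxi)=\diam\bigl(\{x,y\}\cup\{u:\vm(u)\ne\vxi(u)\}\bigr),\qquad
r(\vm,\vxi)=\sum_u\abs{\sqrt{\vm(u)}-\sqrt{\vxi(u)}}.
\]

\begin{theorem}\label{thm:fock}
Assume \eqref{eq:cond}, and let $0<s<1$ and $\nu>0$. There are $c>0$, depending only on $d,\omega,\rho,s$, and $A<\infty$, independent of $\Lambda$, such that
\begin{equation}\label{eq:fock}
\E\bigl(\abs{\dirac{x,\vm}{G(z)}{y,\vxi}}^s\bigr)\ \le\ A\,\e^{-c\kappa\Theta(x,\vm;y,\vxi)-\nu r(\vm,\vxi)}
\end{equation}
for all $z\in\bS_k$ and all basis vectors. In particular, for each $\mu>0$ there is $C_\mu$, independent of $k$ and $\alpha$, such that the right side may be replaced by $A\e^{-\mu(\Theta+r)}$ whenever $\gamma\le\exp(-C_\mu\sqrt{k\log k})$.
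\end{theorem}

The last assertion follows on taking $\lambda$ to be a large multiple of $\sqrt K$.

The main theorem of Mavi and Schenker \cite[Thm.\ 1.4]{MS} bounds the left side of \eqref{eq:fock}, for energies in the $k$-th band, by $A\e^{-\mu(\Upsilon+\mathcal R^{(k)})}$, with pseudo-metrics $\Upsilon\le\Theta$ and $\mathcal R^{(k)}\le r$.\footnote{Numbers refer to the arXiv version of \cite{MS}. The summand in the definition of $r$ is printed there as $\sqrt{|\vm(u)-\vxi(u)|}$. The estimates in its Prop.\ 1.2 and Appendix C are for the metric written here.} It assumes $V_+<\omega$ and $\gamma<\gamma_k$, where $\gamma_k$ depends also on $\alpha$. No lower bound on $\gamma_k$ is given. The proof is an induction on $k$, in which each step asks the previous ones for a fixed multiple of the desired decay rate. Thm.\ \ref{thm:fock} gives the same conclusion for every $V_+$, with an explicit threshold independent of $\alpha$. If one asks only for some positive rate, the threshold is polynomial in $k$.

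\subsection{Dynamical localization}
Let
\[
Q_k(x,y)\ =\ \sup_{|f|\le1}\norm{P_x\,f(H)\,\one_{[0,k\omega]}(H)\,P_y},
\]
where $f$ ranges over Borel functions.

\begin{theorem}\label{thm:DL}
Assume \eqref{eq:cond}. Then, with $C,c>0$ depending only on $d$, $\omega$ and $\rho$,
\begin{equation}\label{eq:DL}
\E\bigl(Q_k(x,y)\bigr)\ \le\ \e^{C(\lambda+K)}\,\e^{-c\kappa|x-y|}.
\end{equation}
Almost surely, the range of $\one_{[0,k\omega]}(H)$ is spanned by eigenvectors that decay exponentially in the particle position.
\end{theorem}

The corresponding result \cite[Thm.\ 1.6]{MS} bounds individual matrix elements and does not address the spectral type. In \eqref{eq:DL} the supremum over oscillator states is inside the expectation. Pure point spectrum needs a separate argument, because $P_x\one_{[0,k\omega]}(H)$ is in general not compact.

\subsection{High energies}
With no restriction on the energy, long transitions are still suppressed for a stretched exponentially long time.

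\begin{theorem}\label{thm:time}
There are $C,c>0$, depending only on $d$, $\omega$ and $\rho$, with the following property. If $\gamma\le1/2$ and $\ell\ge1$ is an integer with $\ell^d\gamma^2\log(1/\gamma)\le c$, then for $|x-y|\ge8\ell^2$ and $t_0\ge1$,
\[
\E\Bigl(\sup_{|t|\le t_0}\norm{P_x\e^{-\im tH}P_y}\Bigr)\ \le\ C\,t_0^4\,\e^{-\ell}.
\]
\end{theorem}

They are not suppressed forever. Define the tunneling amplitude
\[
\cA(x,y)\ =\ \sup_{\vm}\ \sup_{t\in\R}\ \abs{\dirac{y,\vm}{\e^{-\im tH}}{x,\vm}}.
\]

\begin{theorem}\label{thm:tunnel}
Let $\Lambda=\Z^d$ with $d\ge2$, and let $\alpha\ne0$. For every $\gamma>0$:
\begin{enumerate}
\item $\liminf_{|x-y|\to\infty}\E(\cA(x,y))>0$.
\item Almost surely, $\limsup_{|y|\to\infty}\cA(x,y)>0$ for every $x$.
\item Almost surely, for every $x$ there is a dense $G_\delta$ set of $\Phi\in\cF_\Lambda$ such that
\[
\sup_{t\in\R}\norm{\,|X|^p\,\e^{-\im tH}\,\delta_x\otimes\Phi}=\infty\qquad\text{for all }p>0.
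\]
\end{enumerate}
\end{theorem}

For $\alpha=0$ and small $\gamma$ all three statements are false, by dynamical localization for the Anderson model \cite{AWbook}. In contrast with \cite{MS2}, it is the particle itself that tunnels here, and the configuration is the same at the two ends.

The configurations in Thm.\ \ref{thm:tunnel} depend on the potential, and we do not bound their energy. So the theorem rules out a version of \eqref{eq:DL} that is uniform in $k$. It does not decide whether, for $d\ge2$ and a fixed small $\gamma$, every bounded interval is localized with constants depending on the interval. We leave this open; the heuristics of \cite{DHMS} point to a negative answer for $d\ge3$. We also do not claim that the exponent $d/2$ in \eqref{eq:cond} is optimal.

\subsection{A sketch of the proofs}
We make no induction on the band and never sum over configurations. We treat $H$ as a one particle operator with operator valued entries, whose restrictions to disjoint regions are independent. Thm.\ \ref{thm:main} then has three ingredients.
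\begin{enumerate}
\item A region of size $L$ has at most $L^{Ck}$ states below the energy $k\omega$. This bounds fractional moments of the norm of the resolvent by $L^{Ck}$ (\S\ref{sec:FM}).
\item Whether a bond is resonant depends only on the potential modulo $\omega$. Resonant bonds have density about $\gamma^2\log(1/\gamma)$ at every energy. Unless they percolate with steps of length $\ell$, two sites at distance of order $\ell^2$ are separated by a nonresonant barrier of width $\ell$ (\S\ref{sec:barrier}). One barrier outweighs the factor $L^{Ck}$ when $\ell\gg k\log k$. This is the origin of \eqref{eq:cond}.
\item Doubling the distance squares the fractional moment, at the price of another factor $L^{Ck}$ (\S\ref{sec:doubling}).
\end{enumerate}
The percolation of resonances goes back to \cite{FS}, and the balance between the width of a buffer and a number of states is familiar from \cite{Im,DI}. The decoupling in (3) is that of \cite{ASFH}, and a rescaling inequality of this kind is used in \cite{AW}.

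The proof of Thm.\ \ref{thm:tunnel}, in \S\ref{sec:tunnel}, starts from the fact that a very highly excited oscillator acts on the particle as a hard wall. By choosing $\vm$ we can therefore confine the particle to any finite domain. For $d\ge2$ there are enough domains to bring two distant wells into resonance to any precision.

\section{Preliminaries}

\subsection{Constants}
Except in \S\ref{sec:tunnel}, the letters $C$ and $c$ denote positive constants that depend only on $d$, $\omega$, $\rho$, and the exponent $s$ if one is present. They may change from line to line, unless they carry a subscript. Constants called $A$ may also depend on $k$, $\lambda$, $\nu$ and $\alpha$. We take $c_0\le1$ so small that \eqref{eq:cond} implies $\gamma\le1$. The closed ball of radius $R$ about $x$ is $B_R(x)$.

Since $\kappa\ge1/(1+K)$, for any $C,c$ there is $C'$ with
\begin{equation}\label{eq:absorb}
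\sup_{R\ge1}\,(2R)^{Ck}\e^{-c\kappa R}\ \le\ \Bigl(\frac{2Ck}{c\kappa}\Bigr)^{Ck}\ \le\ \e^{C'K}.
\end{equation}
We also interpolate between moments. Let $0<s<1$ and $s'=(1+s)/2$. By the inequalities of Jensen and H\"older, there is $c_s\in(0,1]$ such that every random variable $Z\ge0$ satisfies
\begin{equation}\label{eq:interp}
\E(Z^s)\ \le\ \E(Z^{1/4})^{c_s}\,\max\{1,\E(Z^{s'})\}.
\end{equation}

\subsection{Restrictions and resolvent identities}
For $S\subset\Lambda$ let $H_S=P_SHP_S$, acting on $\ran P_S$. Let $G_S(z)$ be its resolvent, extended by zero, and $G_S(x,y;z)=P_xG_S(z)P_y$. We often omit $z$. For $S\subset S'$ we have
\begin{equation}\label{eq:cut}
P_S(H_{S'}-z)=(H_S-z)P_S-\gamma P_STP_{S'\setminus S},
\end{equation}
and hence
\begin{equation}\label{eq:gre}
P_SG_{S'}=G_S+\gamma\,G_STP_{S'\setminus S}G_{S'},\qquad
G_{S'}P_S=G_S+\gamma\,G_{S'}P_{S'\setminus S}TG_S .
\end{equation}
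The oscillators outside $S$ decouple from $H_S$. With respect to $\cF_\Lambda=\cF_S\otimes\cF_{\Lambda\setminus S}$,
\begin{equation}\label{eq:split}
H_S=h_S+\omega\sum_{u\notin S}b_u^\dagger b_u,
\end{equation}
where $h_S$ acts on $\ell^2(S;\cF_S)$ and has compact resolvent if $S$ is finite. Finally, the commutation relations give the pull-through formula
\begin{equation}\label{eq:pull}
(H_S+\omega-E)\,b_u\psi\ =\ b_u(H_S-E)\psi+\alpha P_u\psi
\end{equation}
for $\psi$ in the domain of $H_S^2$.

\subsection{Fractional moment bound}\label{sec:FM}
Let $\E_{x,y}$ denote the average over $v_x$ and $v_y$, with the other potentials fixed.

\begin{lemma}\label{lem:apriori}
Let $0<s<1$ and $z\in\bS_k$, and let $S\subset\Lambda$ be finite. For $x,y\in S$,
\[
\E_{x,y}\bigl(\norm{G_S(x,y;z)}^s\bigr)\le(2|S|)^{Ck},\qquad
\E\bigl(\norm{G_S(z)}^s\bigr)\le(2|S|)^{Ck}.
\]
\end{lemma}

The proof is in Appendix \ref{app:FM}. It needs no smallness of $\gamma$.

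\section{Decay in the particle position}\label{sec:position}
In this section we prove Thm.\ \ref{thm:main}. In fact we prove \eqref{eq:main} for $G_S$, for every $S\subset\Lambda$.

\subsection{Nonresonant barriers}\label{sec:barrier}
The following lemma holds at all energies. Let $p(t)=t\log(\e+1/t)$, an increasing function of $t>0$.

\begin{lemma}\label{lem:barrier}
Let $E\in\R$, $0<\sigma\le1/2$ and $S\subset\Lambda$. Let $\ell\ge1$ be an integer, and let $x,y\in S$ satisfy $|x-y|\ge6\ell^2$. Outside an event of probability at most $\bigl(C\ell^d\,p(\gamma^2/\sigma^2)\bigr)^\ell$, we have
\[
\norm{G_S(x,y;z)}\ \le\ \omega\,\sigma^\ell\,\norm{G_S(z)}^2
\]
for all nonreal $z$ with $\Re z\in E+\omega\Z$.
\end{lemma}

\begin{proof}
We may assume that $S$ is connected, since $G_S(x,y)=0$ if $x$ and $y$ lie in different components. Set
\[
\theta_u=\dist\bigl(E-v_u-\gamma\deg(u),\ \omega\Z\bigr)\ \in\ [0,\omega/2].
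\]
These variables are independent and have densities bounded by $C$. Call $u\in S$ \emph{resonant} if it has a neighbor $u'\in S$ with $\theta_u\theta_{u'}<(2d\gamma/\sigma)^2$. This event depends only on the potential in $B_1(u)$, and its probability is at most
\[
C\int_0^{\omega/2}\min\Bigl\{1,\frac{C\gamma^2}{\sigma^2t}\Bigr\}\,\di t\ \le\ C\,p(\gamma^2/\sigma^2).
\]
A \emph{chain} is a sequence $x=u_0,u_1,\dots,u_n$, $n\ge0$, in which $u_1,\dots,u_n$ are resonant and $|u_i-u_{i-1}|\le2\ell$. Let $\cC$ be the set of endpoints of chains. The exceptional event is $\dist(y,\cC)\le2\ell$.

If it occurs, take a shortest chain with $|u_n-y|\le2\ell$. Then $2\ell(n+1)\ge6\ell^2$, so $n\ge2\ell$. By minimality, the sites $u_2,u_4,\dots,u_{2\ell}$ are at mutual distance more than $2\ell\ge2$, so the unit balls about them are disjoint. Each of them is within $4\ell$ of the previous one, starting from $u_0$. There are at most $(C\ell^d)^\ell$ such sequences, and the bound on the probability follows.

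Now suppose that $\dist(y,\cC)>2\ell$. The barrier
\[
W=\{u\in S:\ 1\le\dist(u,\cC)\le2\ell\}
\]
contains no resonant site. In particular $\theta_u\ge(2/\omega)(2d\gamma/\sigma)^2$ on $W$. Let $\theta$ denote multiplication by $\theta_u$. On $\ran P_W$,
\[
\theta^{-1/2}(H_W-z)\theta^{-1/2}\ =\ \theta^{-1}(H^{(0)}-z)\ -\ \gamma\,\theta^{-1/2}P_WTP_W\theta^{-1/2}.
\]
The first operator on the right does not move the particle. Its inverse has norm at most $1$, because $\cN$ has integer spectrum. The second moves the particle by one step and has norm at most $\sigma$. The Neumann series gives, for $Y,Y'\subset W$,
\begin{equation}\label{eq:neumann}
(2d\gamma)^2\norm{P_YG_WP_{Y'}}\ \le\ \omega\,\sigma^{\dist(Y,Y')+2}.
\end{equation}
Let $Y$ consist of the sites of $S$ at distance $\ell$ or $\ell+1$ from $\cC$, and $Y'$ of the sites of $W$ adjacent to $S\setminus W$. Sites of $Y'$ are at distance $1$ or $2\ell$ from $\cC$, so $\dist(Y,Y')\ge\ell-1$. Let $\chi$ be the projection onto $\dist(X,\cC)\le\ell$. Then
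\[
P_xG_SP_y=P_x[\chi,G_S]P_y=P_xG_S[H_S,\chi]P_YG_SP_y,\qquad \norm{[H_S,\chi]}\le2d\gamma .
\]
Since $y\notin W$, \eqref{eq:gre} gives $P_YG_SP_y=\gamma P_YG_WP_{Y'}TP_{S\setminus W}G_SP_y$. The lemma now follows from \eqref{eq:neumann}.
\end{proof}

\subsection{Doubling the distance}\label{sec:doubling}
For an integer $L\ge1$ let
\[
\tau(L)=\sup\E\bigl(\norm{G_S(x,y;z)}^{1/2}\bigr),
\]
where the supremum is over $z\in\bS_k$ and all $x,y\in S\subset\Lambda\cap B_L(x)$ with $|x-y|=L$. An empty supremum is zero.

\begin{lemma}\label{lem:double}
Let $\gamma\le1$ and $z\in\bS_k$. If $S$ is finite and $x,y\in S$ satisfy $|x-y|\ge2L+2$, then
\[
\E\bigl(\norm{G_S(x,y)}^{1/2}\bigr)\le(2|S|)^{Ck}\,\tau(L)^2.
\]
In particular $\tau(2L+2)\le(2L+4)^{C_1k}\,\tau(L)^2$.
\end{lemma}

\begin{proof}
Let $S_x=S\cap B_L(x)$ and $S_y=S\cap B_L(y)$. The two identities \eqref{eq:gre} give
\[
G_S(x,y)=\gamma^2\sum_{u\sim u'}\ \sum_{w\sim w'}G_{S_x}(x,u)\,G_S(u',w')\,G_{S_y}(w,y),
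\]
with sums over sites of $S$ such that $|u-x|=|w-y|=L$ and $|u'-x|=|w'-y|=L+1$. Neither $u'$ nor $w'$ lies in $S_x\cup S_y$. So we may average the middle factor over $v_{u'}$ and $v_{w'}$, using Lem.\ \ref{lem:apriori}. The outer factors are independent, and each contributes at most $\tau(L)$, since $G_{S_y}(w,y;z)^*=G_{S_y}(y,w;\bar z)$. There are at most $(2d|S|)^2$ terms.
\end{proof}

\begin{proposition}\label{prop:finite}
If $c_0$ is small enough and \eqref{eq:cond} holds, then for finite $S$, $x,y\in S$ and $z\in\bS_k$,
\[
\E\bigl(\norm{G_S(x,y)}^{1/2}\bigr)\ \le\ (2|S|)^{Ck}\,\e^{C(\lambda+K)}\,\e^{-c\kappa|x-y|}.
\]
\end{proposition}

\begin{proof}
Let $a\ge1$ be a constant, to be fixed below, and put
\[
\sigma=\tfrac12\e^{-\lambda/4},\qquad \ell=\lceil a(1+K/\lambda)\rceil .
\]
Thus $\lambda\ell\ge aK$ and $\ell\le2a(1+K/\lambda)\le4aK$. By \eqref{eq:cond},
\[
\frac{\gamma^2}{\sigma^2}\le\frac{4c_0^2\,\e^{-3\lambda/2}}{K^d\log k},\qquad\text{so that}\qquad
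p(\gamma^2/\sigma^2)\le Cc_0\,\e^{-\lambda}K^{-d}.
\]
If $c_0$ is small in terms of $a$, the exceptional event in Lem.\ \ref{lem:barrier} therefore has probability at most $\e^{-\lambda\ell}$. We use Cauchy--Schwarz on that event. For $|x-y|=6\ell^2$ this gives
\[
\E\bigl(\norm{G_S(x,y)}^{1/4}\bigr)\le(\omega\sigma^\ell)^{1/4}\,\E\bigl(\norm{G_S}^{1/2}\bigr)+\e^{-\lambda\ell/2}\,\E\bigl(\norm{G_S}^{1/2}\bigr)^{1/2}.
\]
By Lem.\ \ref{lem:apriori} and \eqref{eq:interp},
\[
\tau(6\ell^2)\ \le\ (2\ell)^{C_2k}\,\e^{-c_2\lambda\ell},
\]
where $C_2$ and $c_2$ do not depend on $a$.

Let $R_j=2^j(6\ell^2+2)$ and $L_j=R_j-2$, so that $L_{j+1}=2L_j+2$. By Lem.\ \ref{lem:double}, the numbers $\tau_j=(4R_j)^{C_1k}\tau(L_j)$ satisfy $\tau_{j+1}\le\tau_j^2$. Since $k\log(2\ell)\le C(1+\log a)K$ while $\lambda\ell\ge aK$, we can fix $a$, depending only on $d,\omega,\rho$, so that $\tau_0\le\e^{-c_2\lambda\ell/2}$. This also fixes $c_0$. Using $R_0\le8\ell^2$ and $\lambda/\ell\ge\kappa/(2a)$, we obtain
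\[
\tau(L_j)\ \le\ \exp\Bigl(-\frac{c_2\lambda\ell}{2}\cdot\frac{R_j}{R_0}\Bigr)\ \le\ \e^{-c\kappa R_j}.
\]
If $L_{j+1}\le|x-y|<L_{j+2}$ for some $j\ge0$, the proposition follows from Lem.\ \ref{lem:double} with $L=L_j$. If $|x-y|<L_1$ it follows from Lem.\ \ref{lem:apriori}, since $\kappa L_1\le14\kappa\ell^2\le56a^2(\lambda+K)$.
\end{proof}

\subsection{Removing the volume factor: the proof of Thm.\ \ref{thm:main}}
Let $S\subset\Lambda$ be arbitrary and $x,y\in S$. Put $r_n=2^n(|x-y|+1)$ and $S_n=S\cap B_{r_n}(x)$ for $n\ge0$. By \eqref{eq:gre},
\[
Z_n:=G_{S_{n+1}}(x,y)-G_{S_n}(x,y)=\gamma\sum_{u\sim u'}G_{S_n}(x,u)\,G_{S_{n+1}}(u',y),
\]
where $|u-x|=r_n$ and $|u'-x|=r_n+1$. Cauchy--Schwarz, Prop.\ \ref{prop:finite} and Lem.\ \ref{lem:apriori} give
\[
\E\bigl(\norm{Z_n}^{1/4}\bigr)\le(2r_n)^{Ck}\,\e^{C(\lambda+K)}\,\e^{-c\kappa r_n},\qquad
\E\bigl(\norm{Z_n}^{s'}\bigr)\le(2r_n)^{Ck}.
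\]
By \eqref{eq:interp} and \eqref{eq:absorb}, $\E(\norm{Z_n}^s)\le\e^{C(\lambda+K)}\e^{-c\kappa r_n}$. In the same way, $\E(\norm{G_{S_0}(x,y)}^s)$ obeys this bound with $n=0$.

The bounded operators $H_S-H_{S_n}\oplus H_{S\setminus S_n}$ tend strongly to zero, so $G_{S_n}(x,y)\to G_S(x,y)$ strongly. Hence
\[
\norm{G_S(x,y)}^s\le\norm{G_{S_0}(x,y)}^s+\sum_{n\ge0}\norm{Z_n}^s .
\]
Since $\sum_n\e^{-c\kappa r_n}\le CK\e^{-c\kappa|x-y|}$, this proves \eqref{eq:main} for $G_S$. \qed

\section{Decay in Fock space}
We now prove Thm.\ \ref{thm:fock}. Write $g=\dirac{x,\vm}{G(z)}{y,\vxi}$. It suffices to prove the two bounds
\begin{equation}\label{eq:two}
\E(|g|^s)\le A\e^{-c\kappa\Theta},\qquad \E(|g|^s)\le A\e^{-s\nu r(\vm,\vxi)},
\end{equation}
the second for every $\nu>0$, and to take their geometric mean.

\subsection{The position of the excitations}
Among the sites that enter the definition of $\Theta$, choose $u$ with $|u-x|\ge\Theta/2$. If $u\in\{x,y\}$, the first bound follows from Thm.\ \ref{thm:main}. Otherwise $\ket{x,\vm}$ and $\ket{y,\vxi}$ are eigenvectors of $b_u^\dagger b_u$ with different eigenvalues, and $b_u^\dagger b_u$ commutes with $H_{\Lambda\setminus\{u\}}$. So the first term in \eqref{eq:gre} does not contribute, and
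\[
|g|\ \le\ \gamma\sum_{w\sim u}\norm{G_{\Lambda\setminus\{u\}}(x,w)}\,\norm{G(u,y)}.
\]
Cauchy--Schwarz and the result of \S\ref{sec:position} give $\E(|g|^{1/4})\le A\e^{-c\kappa\Theta}$. The case of general $s$ follows from \eqref{eq:interp} and Thm.\ \ref{thm:main}.

\subsection{The number of excitations}
Here we use a Combes--Thomas argument. Let $F$ be the diagonal operator
\[
F\ket{u,\vm'}=\bigl(|u-y|+\nu\, r(\vm',\vxi)\bigr)\ket{u,\vm'} .
\]
In this basis a hop from $u'$ to $u$ acts on the configuration as $D_u(-\beta)D_{u'}(\beta)$. By Lem.\ \ref{lem:disp},
\[
\norm{\e^FT\psi}\le J\norm{\e^F\psi},\qquad J=2d\,\e^{1+4|\beta|\sinh\nu}.
\]
Let $\eta=k\omega+2J$, let $\Pi$ be the projection onto $\omega\cN<\eta$, and let $G^\sharp=(H+\eta\Pi-z)^{-1}$. The diagonal operator $H^{(0)}+\eta\Pi-z$ has real part at least $2J$. As $\gamma\le1$, the Neumann series in $\gamma T$ gives $\norm{\e^FG^\sharp\psi}\le\norm{\e^F\psi}$. We insert this in
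\[
G=G^\sharp+\eta\,G^\sharp\Pi G^\sharp+\eta^2\,G^\sharp\Pi\,G\,\Pi G^\sharp .
\]
The first two terms contribute at most $(1+\eta)\e^{-\nu r(\vm,\vxi)}$ to $|g|$. Every configuration $\vm'$ that occurs in $\ran\Pi$ has $r(\vm',\vo)\le\eta/\omega$. Therefore
\[
\norm{P_w\Pi G^\sharp\ket{y,\vxi}}\le A\,\e^{-|w-y|-\nu r(\vo,\vxi)},
\]
and the analogous bound holds for $(G^\sharp)^*\ket{x,\vm}$. By the triangle inequality for $r$,
\[
|g|\ \le\ A\,\e^{-\nu r(\vm,\vxi)}\Bigl(1+\sum_{u,w}\e^{-|u-x|-|w-y|}\norm{G(u,w)}\Bigr).
\]
The second bound in \eqref{eq:two} now follows from Thm.\ \ref{thm:main}. \qed

\section{Dynamical and spectral localization}

\subsection{The proof of \eqref{eq:DL}}
As in \cite{ETV,Ch}, we pass from a fixed energy to an interval by using two independent boxes. Unlike an eigenfunction expansion, the argument below needs no trace bounds.

Since $\kappa\le\lambda$, we may assume that $|x-y|\ge3$. Let $L=\lfloor(|x-y|-1)/2\rfloor$ and $S=\Lambda\cap B_L(x)$. Divide $[0,k\omega]$ into $n$ disjoint intervals $I$ of length $\epsilon=k\omega/n$, and let $z_I=E_I+\im\epsilon$, where $E_I$ is the midpoint of $I$. By \eqref{eq:cut},
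\[
P_x=P_xG_S(z_I)(H-z_I)+\gamma P_xG_S(z_I)TP_{\Lambda\setminus S}
\]
on the domain of $H$. Hence
\[
\norm{P_x\one_I(H)}\ \le\ Z_I^x:=\min\Bigl\{1,\ 2\epsilon\norm{G_S(z_I)}+2d\sum_{u\in S,\ |u-x|=L}\norm{G_S(x,u;z_I)}\Bigr\}.
\]
Take $n=\lceil\e^{c\kappa L}\rceil$, with the constant $c$ of \eqref{eq:main} for $s=3/4$. Since $\min\{1,t\}\le t^{3/4}$, Lem.\ \ref{lem:apriori} and \eqref{eq:main} give
\[
\E(Z_I^x)\le(2L)^{Ck}\,\e^{C(\lambda+K)}\,n^{-3/4}.
\]
Define $Z_I^y$ in the same way. It is independent of $Z_I^x$, and $Q_k(x,y)\le\sum_IZ_I^xZ_I^y$. Thus
\[
\E\bigl(Q_k(x,y)\bigr)\le(2L)^{Ck}\,\e^{C(\lambda+K)}\,n^{-1/2},
\]
and \eqref{eq:DL} follows from \eqref{eq:absorb}.

\subsection{Pure point spectrum}
It remains to deal with excitations far from the particle. Call $E\in\R$ a \emph{tight energy} if there are unit vectors $\psi_n\in\cH\otimes\ell^2(\N)$ such that
\[
\norm{(H-E)\psi_n}\to0\qquad\text{and}\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\norm{\one[|X|>R]\psi_n}=0 .
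\]
Operators act on the first factor. The next lemma is deterministic. The set that appears in it is the usual set of thresholds for a massive boson field, cf.\ \cite{DG}.

\begin{lemma}\label{lem:tight}
Every tight energy has the form $E'+j\omega$, where $E'$ is an eigenvalue of $H$ and $j\in\N_0$. In particular there are only countably many.
\end{lemma}

\begin{proof}
Tight energies are nonnegative. So it is enough to show that if $E$ is tight, then $E$ is an eigenvalue or $E-\omega$ is tight. After a change that tends to zero in norm, we may assume that $\psi_n=\one_{I_n}(H)\psi_n$, with intervals $I_n$ shrinking to $E$. As $N$ is $H$-bounded, $\norm{N\psi_n}$ is bounded and $\norm{N^{1/2}(H-E)\psi_n}\to0$. Put
\[
N_R=\sum_{|u|>R}b_u^\dagger b_u,\qquad q=\lim_{R\to\infty}\limsup_{n\to\infty}\ip{\psi_n}{N_R\psi_n}.
\]

Suppose that $q=0$. For large $R$, the projection $\Pi=\one[|X|\le R,\ N_R=0,\ N\le R]$ satisfies $\liminf_n\norm{\Pi\psi_n}\ge1/2$. It has finite rank on $\cH$, so $\Pi\one_{I_n}(H)\to\Pi\one_{\{E\}}(H)$ in norm. The limit is not zero, so $E$ is an eigenvalue.

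Suppose that $q>0$. Along a subsequence there are $R_n\to\infty$ such that the vectors $\phi_n=(b_u\psi_n)_{|u|>R_n}$ satisfy $\norm{\phi_n}^2\ge q/2$. Relabeling the indices, we regard $\phi_n$ as an element of $\cH\otimes\ell^2(\N)$. By \eqref{eq:pull},
\[
\norm{(H+\omega-E)\phi_n}\le\norm{N^{1/2}(H-E)\psi_n}+|\alpha|\norm{\one[|X|>R_n]\psi_n}\to0 .
\]
Also $\norm{\one[|X|>R]\phi_n}^2\le\norm{\one[|X|>R]\psi_n}\norm{N\psi_n}$. Thus $E-\omega$ is tight.
\end{proof}

We can now finish the proof of Thm.\ \ref{thm:DL}. With $c$ as in \eqref{eq:DL}, almost surely
\[
Z_y:=\sum_x\e^{c\kappa|x-y|/2}Q_k(x,y)<\infty\qquad\text{for all }y .
\]
Fix $y$ and a unit vector $\Phi\in\cF_\Lambda$. Let $\psi=\one_{[0,k\omega]}(H)\,\delta_y\otimes\Phi$, with spectral measure $\mu_\psi$, and let $\mathsf w=\e^{c\kappa|X-y|/2}$. Then $\norm{\mathsf wf(H)\psi}\le Z_y$ whenever $|f|\le1$. Let $I$ run over the dyadic intervals of length $2^{-n}$. Averaging over the signs in $f=\sum_I\pm\one_I$ gives
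\[
\sum_I\norm{\mathsf w\one_I(H)\psi}^2\le Z_y^2 .
\]
Define $F_n(E)=\norm{\mathsf w\one_I(H)\psi}^2/\norm{\one_I(H)\psi}^2$ for $E\in I$. Then $\int F_n\,\di\mu_\psi\le Z_y^2$. By Fatou's lemma, $\liminf_nF_n(E)<\infty$ for $\mu_\psi$-almost every $E$. Each such $E$ is tight, so $\mu_\psi$ is pure point by Lem.\ \ref{lem:tight}. Thus $\psi$ is the sum of the eigenvectors $\one_{\{E\}}(H)\psi$, all of which lie in the domain of $\mathsf w$. The vectors $\psi$ are total in the range of $\one_{[0,k\omega]}(H)$, and the theorem follows. \qed

\subsection{Long times: the proof of Thm.\ \ref{thm:time}}
By taking adjoints it is enough to treat $0<t\le t_0$. Let $z=E+\im/t_0$ and $G^{(0)}(z)=(H^{(0)}-z)^{-1}$. Since $|x-y|\ge2$,
\[
P_xG(z)P_y=\gamma^2\,P_xG^{(0)}(z)\,TG(z)T\,G^{(0)}(z)P_y .
\]
For unit vectors $\phi\in\ran P_x$ and $\psi\in\ran P_y$, Fourier inversion gives
\[
\abs{\ip{\phi}{\e^{-\im tH}\psi}}\le\frac{\e}{2\pi}\int_\R\abs{\ip{\phi}{G(z)\psi}}\di E .
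\]
By the spectral theorem, $\sum_{j\in\Z}\norm{G^{(0)}(z+j\omega)\psi}^2\le Ct_0^2$, and likewise for $\phi$ with $\bar z$. Splitting the integral into periods and applying Cauchy--Schwarz in $j$, we find
\[
\sup_{0<t\le t_0}\norm{P_x\e^{-\im tH}P_y}\le Ct_0^2\sum_{x'\sim x,\ y'\sim y}\int_0^\omega\sup_{j\in\Z}\norm{G(x',y';z+j\omega)}\,\di E .
\]
Apply Lem.\ \ref{lem:barrier} to $x',y'$ with $\sigma=1/\e$. If $c$ is small, the exceptional event has probability at most $\e^{-\ell}$. As $\norm{G(z+j\omega)}\le t_0$, the integrand has expectation at most $Ct_0^2\e^{-\ell}$. \qed

\section{Resonant tunneling at high energy}\label{sec:tunnel}
In this section $\Lambda=\Z^d$ with $d\ge2$, and $\alpha\ne0$. Conjugating by a phase rotation $\e^{\im\theta N}$, we may assume that $\alpha>0$. Shifting the potential, we may assume that the support of $\rho$ contains $0$. Constants now depend on $d,\omega,V_+,\alpha,\gamma$, and $a\asymp b$ means $cb\le a\le Cb$. We write $\ve_1,\dots,\ve_d$ for the unit vectors, and $\partial S$ for the set of sites outside $S$ with a neighbor in $S$.

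We shall prove the following statement about an arbitrary potential with values in $[0,V_+]$.

\begin{proposition}\label{prop:tunnel}
There are an integer $R\ge1$ and $\epsilon,c>0$ with the following property. If $y_1-x_1\ge2R+4$ and $v\le\epsilon$ on $B_R(x)\cup B_R(y)$, then
\[
\cA(x-j\ve_1,y)\ge c^{\,j+1}\qquad\text{for all }j\ge0 .
\]
\end{proposition}

\begin{proof}[Proof of Thm.\ \ref{thm:tunnel}]
Call $x$ \emph{low} if $v\le\epsilon$ on $B_R(x)$. This has positive probability, and the events for distant sites are independent. If $|x-y|$ is large, then $y_1-x_1\ge2R+4$ after a symmetry of the lattice. This gives (1). Almost surely, every ray in the direction $\ve_1$ contains infinitely many low sites, which gives (2). By (2), for each $p>0$ the operators $\Phi\mapsto|y|^pP_y\e^{-\im tH}\delta_x\otimes\Phi$ are not uniformly bounded in $y$ and $t$. The Banach--Steinhaus theorem, applied for $p=1,\frac12,\frac13,\dots$, gives (3).
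\end{proof}

\subsection{Walls}
The mechanism in the next lemma is akin to the suppression of hopping by a strong periodic field \cite{DK}.

\begin{lemma}\label{lem:wall}
For every finite $S$ and $x,y\in S$,
\[
\cA(x,y)\ge\sup_{t\in\R}\abs{\dirac{y,\vo}{\e^{-\im tH_S}}{x,\vo}}.
\]
\end{lemma}

\begin{proof}
Let $\vm_n$ equal $n$ on $\partial S$ and $0$ elsewhere, and let $E_n=\omega n|\partial S|$. The isometry $I_n\phi=\phi\otimes\ket{\vm_n}$ from $\ell^2(S;\cF_S)$ to $\cH$ maps $\ket{x,\vo}$ to $\ket{x,\vm_n}$. Fix $\phi$ and a nonreal $z$, and let $\phi'=(h_S-z)^{-1}\phi$. By \eqref{eq:gre} and \eqref{eq:split},
\[
G(E_n+z)I_n\phi-I_n\phi'=\gamma\,G(E_n+z)P_{\partial S}TI_n\phi' .
\]
We claim that this tends to zero. The vector $P_{\partial S}TI_n\phi'$ is a finite sum of vectors $\chi_n=\delta_w\otimes\chi\otimes\ket{\vm_n}$, with $w\in\partial S$ and $\chi\in\cF_S$ independent of $n$. By linearity and density we may assume that $\chi$ has exactly $j$ excitations. Since $H-\omega\cN$ is bounded,
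\[
\norm{G(E_n+z)\chi_n}\le C_z\norm{(\omega\cN-E_n-z)^{-1}\chi_n}=C_z\norm{\chi}\,\norm{(\omega Y_n+\omega j-z)^{-1}\ket n},
\]
where $Y_n=(b-\beta)^\dagger(b-\beta)-n$ acts on a single oscillator. The right side tends to zero by Lem.\ \ref{lem:spread}, which proves the claim.

It follows that the spectral measure of $H-E_n$ in the state $I_n\phi$ converges weakly to that of $h_S$ in the state $\phi$. So their Fourier transforms converge, and the lemma follows by polarization.
\end{proof}

\subsection{Ground states}
We now work in the \emph{bare basis} $\delta_u\otimes\ket{\vm}$, and inequalities between vectors refer to the coefficients in this basis. The nonzero off-diagonal entries of $H$ are $-\gamma$ or $-\alpha\sqrt n$ with $n\ge1$. Hence $\e^{-tH_S}$ preserves positivity.

For finite $S$ let $E(S)=\inf\sigma(H_S)$, which decreases as $S$ grows. If $S$ is also connected, then $h_S$ is irreducible. By the Perron--Frobenius theorem, $H_S$ then has a unique normalized ground state $\psi_S\ge0$. We extend $\psi_S$ by zero outside $S$ and put
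\[
\varphi_S(u)=\ip{\Omega}{\psi_S(u)},\qquad a_S(w)=\sum_{u\sim w}\varphi_S(u).
\]
The time average of $\e^{-\im t(H_S-E(S))}$ converges strongly to the projection onto $\psi_S$. Also $\ket{u,\vo}\ge\e^{-\beta^2/2}\delta_u\otimes\Omega$. So Lem.\ \ref{lem:wall} yields
\begin{equation}\label{eq:goal}
\cA(x,y)\ \ge\ \e^{-\beta^2}\varphi_S(x)\,\varphi_S(y).
\end{equation}
Our task is to find a domain whose ground state is large at both $x$ and $y$.

\begin{lemma}\label{lem:harnack}
Let $S$ be finite and connected. For neighbors $u,u'\in S$ and for $W\subset\partial S$,
\begin{gather}
\varphi_S(u)\le\norm{\psi_S(u)}\le\e^{\beta^2/2}\varphi_S(u),\label{eq:cloud}\\
\varphi_S(u')\le C\varphi_S(u),\label{eq:harnack}\\
E(S)-E(S\cup W)\ge c\sum_{w\in W}a_S(w)^2.\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
Summing \eqref{eq:pull} over the sites of $S$, with $E=E(S)$, gives $\sum_{w\in S}b_w\psi_S=\beta\psi_S$. Let $\phi_j$ be the component of $\psi_S(u)$ with $j$ excitations. The vectors $b_w\phi_j$ are nonnegative, so
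\[
j\norm{\phi_j}^2=\sum_w\norm{b_w\phi_j}^2\le\Bigl\Vert\sum_wb_w\phi_j\Bigr\Vert^2=\beta^2\norm{\phi_{j-1}}^2 .
\]
This proves \eqref{eq:cloud}.

Let $J=2d\gamma+V_++\omega\beta^2$. The vacuum component of the eigenvalue equation at $u$ is
\[
\bigl(2d\gamma+v_u+\omega\beta^2-E(S)\bigr)\varphi_S(u)=\gamma\,a_S(u)+\alpha\ip{\Omega}{b_u\psi_S(u)} .
\]
Since $E(S)\ge0$, it gives \eqref{eq:harnack} with $C=J/\gamma$.

Finally let $\chi=(\gamma/J)\sum_{w\in W}a_S(w)\,\delta_w\otimes\Omega$. Then $\chi\perp\psi_S$, $\norm\chi\le1$, and
\[
\ip{\psi_S+\chi}{(H-E(S))(\psi_S+\chi)}\le-\frac{2\gamma^2}{J}\sum_{w\in W}a_S(w)^2+J\norm\chi^2=-\frac{\gamma^2}{J}\sum_{w\in W}a_S(w)^2 .
\]
The variational principle gives \eqref{eq:gain}.
\end{proof}

By positivity and \eqref{eq:cloud}, any two ground states satisfy
\begin{equation}\label{eq:overlap}
\ip{\psi_S(u)}{\psi_{S'}(u')}\ \asymp\ \varphi_S(u)\,\varphi_{S'}(u').
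\end{equation}

\subsection{Wells}
Let $E^0(S)$ be the value of $E(S)$ for the zero potential, and let $E_*$ be its infimum over finite sets. Call $S$ \emph{thin} if each of its sites is within distance $d+2$ of the complement of $S$. There is $\delta\in(0,\omega/4]$ such that
\begin{equation}\label{eq:thin}
E(S)\ge E^0(S)\ge E_*+4\delta\qquad\text{for every finite thin }S.
\end{equation}
To see this, we may take $S$ connected and $v=0$. Following a shortest path from $u\in S$ to the complement, \eqref{eq:cloud} and \eqref{eq:harnack} give $\norm{\psi_S(u)}\le Ca_S(w)$ for some $w\in\partial S$ within distance $d+2$ of $u$. Hence $\sum_{w\in\partial S}a_S(w)^2\ge c$, and \eqref{eq:thin} follows from \eqref{eq:gain} with $W=\partial S$.

By monotonicity and translation invariance, we can fix $q\ge1$ so that the cube
\[
Q=\bigl([-2q,0]\times[-q,q]^{d-1}\bigr)\cap\Z^d
\]
satisfies $E^0(Q)\le E_*+\delta$. A \emph{well} is a translate of $Q$ on which $v\le\delta$. A finite connected set $S$ is a \emph{single well domain} if it contains a well $\cQ$ such that $S\setminus\cQ$ is thin. It is a \emph{double well domain} if the same holds with $\cQ$ a union of two wells. In both cases $E_*\le E(S)\le E_*+2\delta$. We let $d_S(u)$ be the length of a shortest path in $S$ from $u$ to $\cQ$.

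\begin{lemma}\label{lem:well}
The following hold with constants independent of the domain and of the potential.
\begin{enumerate}
\item Let $S$ be a single or double well domain. Every eigenvector $\psi$ of $H_S$ with eigenvalue $E\le E_*+3\delta$ satisfies $\norm{\e^{cd_S}\psi}\le C\norm{P_\cQ\psi}$. Moreover $\varphi_S\ge c$ throughout at least one of the wells.
\item If $S$ is a single well domain, the spectral gap of $H_S$ above $E(S)$ is at least a constant $g>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S^\circ=S\setminus\cQ$. Then $(H_{S^\circ}-E)P_{S^\circ}\psi=\gamma P_{S^\circ}TP_\cQ\psi$, and $H_{S^\circ}-E\ge\delta$ by \eqref{eq:thin}. Conjugation by $\e^{cd_S}$ changes $H_{S^\circ}$ by at most $2d\gamma(\e^c-1)$ in norm, which is below $\delta/2$ for small $c$. This proves the first bound. It implies $\norm{P_\cQ\psi_S}\ge c$, and the second assertion follows from \eqref{eq:cloud} and \eqref{eq:harnack}.

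(2) Suppose that the gap is $g'\le\delta$. Then (1) applies to $\psi_S$ and to a real eigenvector with eigenvalue $E(S)+g'$. For either of them, $H_S+\omega-E\ge\omega/4$, so \eqref{eq:pull} gives $\norm{b_u\psi}\le4\beta\norm{\psi(u)}$ for all $u$. Fix $x\in\cQ$, and choose a real unit vector $\chi$ in the span of the two eigenvectors that is orthogonal to $\delta_x\otimes\Omega$. It has no excitations outside $S$, and for every $n$,
\[
\ip{\chi}{N\chi}\le C,\qquad\sum_{u\in S:\ d_S(u)>n}\bigl(\norm{\chi(u)}^2+\norm{b_u\chi}^2\bigr)\le C\e^{-cn}.
\]
Let $\mathcal B$ be the set of bare basis vectors with at most $n$ excitations, and with the particle and all excitations in $\{d_S\le n\}$. If $n$ is a large constant, $\mathcal B$ carries half of the weight of $\chi$. As $|\mathcal B|\le C$, some coefficient of $\chi$ in $\mathcal B$ has modulus at least $c$.

Call $\sigma,\sigma'\in\mathcal B$ adjacent if they are distinct and $\ip{\sigma}{H\sigma'}\ne0$. This makes $\mathcal B$ a connected graph, since the particle can visit the excitations and remove them one at a time. Let $\chi_+$ be obtained from $\chi$ by taking absolute values of the coefficients. This does not increase the energy, so $\ip{\chi_+}{(H_S-E(S))\chi_+}\le g'$. By Cauchy--Schwarz for the nonnegative operator $H_S-E(S)$, adjacent $\sigma,\sigma'\in\mathcal B$ satisfy
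\[
-C\sqrt{g'}\ \le\ \ip{\sigma}{(H_S-E(S))\chi_+}\ \le\ C\ip{\sigma}{\chi_+}-\min(\gamma,\alpha)\ip{\sigma'}{\chi_+}.
\]
Starting from $\sigma=\delta_x\otimes\Omega$, where $\chi_+$ vanishes, we find that all coefficients of $\chi_+$ in $\mathcal B$ are at most $C\sqrt{g'}$. Hence $g'\ge c$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $S\subset S'$ be single well domains with the same well.
\begin{enumerate}
\item If $S'\setminus S=\{w\}$, then $c_*a_S(w)^2\le E(S)-E(S')\le C_*a_S(w)^2$, with constants $0<c_*<C_*$.
\item If $\eta>0$ and $E(S)-E(S')\le\eta$, then $\varphi_{S'}(u)\ge\e^{-1}\varphi_S(u)-\e^{-g/\eta}$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta E=E(S)-E(S')$ and $o=\ip{\psi_S}{\psi_{S'}}$. By Lem.\ \ref{lem:well}(1) and positivity, $c\le o\le1$. We have
\begin{equation}\label{eq:defect}
(H_{S'}-E(S))\psi_S=-\gamma P_{S'\setminus S}T\psi_S\ \le\ 0 .
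\end{equation}

(1) The lower bound is \eqref{eq:gain}. Pairing \eqref{eq:defect} with $\psi_{S'}$ gives $o\,\Delta E\le C\norm{\psi_{S'}(w)}a_S(w)$. The gap gives
\[
\Delta E=\ip{\psi_S}{(H_{S'}-E(S'))\psi_S}\ge g(1-o^2)\ge g\norm{\psi_{S'}(w)}^2,
\]
where we used $o\le\norm{P_S\psi_{S'}}$. The two inequalities imply the upper bound.

(2) By \eqref{eq:defect}, $\e^{-t(H_{S'}-E(S))}\psi_S$ increases with $t$. Thus $\e^{-t(H_{S'}-E(S'))}\psi_S\ge\e^{-t\Delta E}\psi_S$. The left side differs from $o\,\psi_{S'}$ by at most $\e^{-gt}$ in norm. Take $t=1/\eta$.
\end{proof}

\subsection{Tuning}
We shall choose $\epsilon\le\delta$, and $R$ so large that $Q\subset B_R(0)$. For $x,y$ as in Prop.\ \ref{prop:tunnel}, the cubes $x+Q$ and $y-Q$ are then wells.

Let $M>R$ be even, and consider the box $\{u:\ u_1\le0,\ \max_i|u_i|\le M\}$. A \emph{hole} is a site of this box, outside $Q$, all of whose coordinates are odd. A \emph{slot} is a hole with $u_1\equiv1\pmod 4$. Let $U$ be the box with its holes removed. Since $d\ge2$, the set $U$ is connected. It contains $Q$ and all neighbors of every hole.

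Let $\Gamma$ be a shortest lattice path from $x'=x+\ve_1$ to $y'=y-\ve_1$ whose first $R$ and last $R$ steps are in the direction $\ve_1$. Set
\[
S_1=(x+U)\cup\Gamma,\qquad S_2=(y-U)\cup\Gamma .
\]
The slots of $S_1$ and $S_2$ are the images of the slots under $u\mapsto x+u$ and $u\mapsto y-u$. Whichever slots are added to them, $S_1$ and $S_2$ are single well domains, and their union is a double well domain. Indeed, each site of $\Gamma$ has only two neighbors in the union. Each site of the box is within distance $d+2$ of a site $u$ with odd coordinates, $u_1<0$ and $u_1\equiv3\pmod4$. Such a site either lies in $Q$ or is never present.

\begin{lemma}\label{lem:tune}
One can choose $R$ and $\epsilon$ so that the following holds. For every $\zeta>0$ and all sufficiently large even $M$, slots can be added to one of $S_1,S_2$ so that afterwards $|E(S_1)-E(S_2)|\le\zeta$.
\end{lemma}

\begin{proof}
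By symmetry we may assume that $E(S_1)\ge E(S_2)$. We first prove the conclusion when $E(S_1)-E(S_2)\le\bar\eta$, for a constant $\bar\eta>0$ independent of $R$, $\epsilon$, $M$, $x$ and $y$.

\emph{Rows of slots.} For $n\ge1$, the $n$-th \emph{row} consists of the slots
\[
x+(-3-4l,\ 2q+2n+1,\ 1,\dots,1),\qquad l=0,1,2,\dots
\]
of $S_1$. Let $S$ be $S_1$ with any set of slots added. The neighbors of two consecutive slots $w,w'$ in a row are joined by paths of bounded length in $x+U$. By \eqref{eq:harnack} there is a constant $\vartheta\in(0,1)$ with
\begin{equation}\label{eq:row}
a_S(w')\ge\vartheta\,a_S(w).
\end{equation}
Put $\vartheta'=c_*\vartheta^2/C_*$, and fix $n_0$ with $(1-\vartheta')^{n_0}<\vartheta^2/9$. We use only the first $n_0$ rows, and take $M$ large enough that they are not empty. Since $\varphi_S(x)\ge c$, \eqref{eq:harnack} bounds $a_S$ below by a constant at the first slot of each of these rows. We fix $\bar\eta$ so small that $C_*a_S^2>\bar\eta$ at these slots, and that
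\begin{equation}\label{eq:etabar}
2d\,\e^{-g/\eta}\le\Bigl(\frac1\e-\frac13\Bigr)\vartheta\sqrt{\eta/C_*}\qquad\text{for }0<\eta\le\bar\eta .
\end{equation}
By Lem.\ \ref{lem:well}(1), $a_S\le C\e^{-cM}$ at the last slot of each row. We take $M$ so large that $C_*a_S^2\le\zeta$ there.

\emph{The greedy procedure.} Starting from $S^0=S_1$, we add one slot at each step. Let $\eta_i=E(S^i)-E(S_2)$, and suppose that $\zeta<\eta_i\le\bar\eta$. Call a slot $w$, whether already added or not, \emph{active at step $i$} if
\[
\vartheta^2\eta_i\ \le\ C_*a_{S^i}(w)^2\ \le\ \eta_i .
\]
By \eqref{eq:row}, the first slot in a row that satisfies the second inequality is active. So there are at least $n_0$ active slots. If one of them has not been added, we add it to obtain $S^{i+1}$. Lem.\ \ref{lem:add}(1) then gives
\[
0\le\eta_{i+1}\le(1-\vartheta')\eta_i .
\]
To see that such a slot exists, suppose that $w$ was added at step $j<i$. Since $E(S^j)-E(S^i)\le\eta_j$, Lem.\ \ref{lem:add}(2) and \eqref{eq:etabar} give
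\[
a_{S^i}(w)\ \ge\ \e^{-1}a_{S^j}(w)-2d\,\e^{-g/\eta_j}\ \ge\ \frac\vartheta3\sqrt{\eta_j/C_*}.
\]
If $w$ is active at step $i$, it follows that $\vartheta^2\eta_j/9\le\eta_i\le(1-\vartheta')^{i-j}\eta_j$, and so $i-j<n_0$. Thus fewer than $n_0$ active slots have been added. The procedure therefore continues until $0\le\eta_i\le\zeta$.

\emph{The initial mismatch.} Let $P=P_{B_R(x)}$ and $\psi=\psi_{S_1}$. By Lem.\ \ref{lem:well}(1), $\norm{(1-P)\psi}\le C\e^{-cR}$, and
\[
\ip{P\psi}{(H-E(S_1))P\psi}=\gamma\ip{P\psi}{T(1-P)\psi}\le C\e^{-cR}.
\]
For large $R$ this gives $0\le E(S_1\cap B_R(x))-E(S_1)\le C\e^{-cR}$. Hence $E(S_1)$ is within $\epsilon+C\e^{-cR}$ of $E^0(S_1\cap B_R(x))$. Likewise $E(S_2)$ is within $\epsilon+C\e^{-cR}$ of $E^0(S_2\cap B_R(y))$. These two values of $E^0$ are equal, because $u\mapsto x+y-u$ exchanges the two sets. So $|E(S_1)-E(S_2)|\le\bar\eta$ if $R$ is large and $\epsilon$ is small.
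\end{proof}

\subsection{Resonance: the proof of Prop.\ \ref{prop:tunnel}}
Let $S_1,S_2$ now denote the domains provided by Lem.\ \ref{lem:tune}, with $\zeta$ to be chosen and $M\ge j$. Write $E_i,\psi_i,\varphi_i$ for the quantities associated with $S_i$, and let $S=S_1\cup S_2$. Put
\[
t_1=\varphi_1(y'),\qquad t_2=\varphi_2(x').
\]
We have $\varphi_1(x),\varphi_2(y)\ge c$. So \eqref{eq:harnack}, applied along $\Gamma$, gives $t_1,t_2\ge c^{|x-y|}$, regardless of $M$ and of the slots added. We can therefore choose $\zeta$ in advance so that $\zeta/\min(t_1,t_2)$ is below any prescribed constant.

The only bond from $S_1$ to $S\setminus S_1$ is $\{y',y\}$, and the only bond from $S_2$ to $S\setminus S_2$ is $\{x',x\}$. Hence
\begin{equation}\label{eq:quasi}
H_S\psi_1=E_1\psi_1-\gamma\,\delta_y\otimes\psi_1(y'),\qquad H_S\psi_2=E_2\psi_2-\gamma\,\delta_x\otimes\psi_2(x').
\end{equation}
The symmetry of $H_S$ gives
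\[
\gamma\abs{\ip{\psi_2(y)}{\psi_1(y')}-\ip{\psi_1(x)}{\psi_2(x')}}=|E_1-E_2|\,\ip{\psi_1}{\psi_2}\le\zeta .
\]
By \eqref{eq:overlap}, the two inner products on the left are comparable to $t_1$ and $t_2$. With our choice of $\zeta$ it follows that $t_1\asymp t_2$. Pairing \eqref{eq:quasi} with $\psi_S$ and using \eqref{eq:overlap} again, we obtain
\begin{equation}\label{eq:balance}
(E_1-E(S))\ip{\psi_S}{\psi_1}\asymp t_1\,\varphi_S(y),\qquad
(E_2-E(S))\ip{\psi_S}{\psi_2}\asymp t_1\,\varphi_S(x).
\end{equation}

By Lem.\ \ref{lem:well}(1), at least one of $\varphi_S(x)$ and $\varphi_S(y)$ is bounded below by a constant. Suppose it is $\varphi_S(x)$; the other case is symmetric. The second relation in \eqref{eq:balance} gives $E_2-E(S)\ge ct_1$. Hence $E_1-E(S)\ge ct_1-\zeta\ge ct_1/2$. Moreover $\ip{\psi_S}{\psi_1}\ge\varphi_S(x)\varphi_1(x)\ge c$. The first relation now gives $\varphi_S(y)\ge c$.

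Thus both $\varphi_S(x)$ and $\varphi_S(y)$ are bounded below. The segment from $x$ to $x-j\ve_1$ lies in $S$, so $\varphi_S(x-j\ve_1)\ge c^{\,j+1}$ by \eqref{eq:harnack}. The proposition follows from \eqref{eq:goal}. \qed

\appendix

\section{Fractional moments in operator norm}\label{app:FM}
We start from a known scalar estimate, see \cite[\S3]{AENSS} and \cite[App.\ A]{MS}. Its short proof is included.

\begin{lemma}\label{lem:scalar}
Let $h$ be self-adjoint, let $P$ be an orthogonal projection, and let $\phi,\psi\in\ran P$ be unit vectors. For nonreal $z$ and $0<s<1$,
\[
\int_0^{V_+}\abs{\ip{\phi}{(h+tP-z)^{-1}\psi}}^s\di t\le C,
\]
where $C$ depends only on $s$ and $V_+$.
\end{lemma}

\begin{proof}
By polarization and conjugation we may assume that $\phi=\psi$ and $\Im z>0$. For $\Im t\le0$ let $\chi=(h+tP-z)^{-1}\phi$ and $F(t)=\ip\phi\chi$. Then $F$ is bounded and analytic, and
\[
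\Im F(t)=|\Im t|\norm{P\chi}^2+\Im z\,\norm\chi^2>|\Im t|\,|F(t)|^2 .
\]
So $|F(-\im)|\le1$, and $\Re\bigl((-\im F)^s\bigr)$ is a bounded harmonic function that dominates $\cos(\pi s/2)|F|^s$. The Poisson formula at $t=-\im$ gives $\int_\R|F(t)|^s(1+t^2)^{-1}\di t\le\pi/\cos(\pi s/2)$.
\end{proof}

\begin{proof}[Proof of Lem.\ \ref{lem:apriori}]
The second bound follows from the first on summing over $x$ and $y$. Let $P=P_{\{x,y\}}$. By \eqref{eq:split},
\[
\norm{G_S(x,y;z)}\le\sup_{j\ge0}\norm{P(h_S+j\omega-z)^{-1}P}.
\]
The terms with $j>k$ are at most $1/\omega$, and $z-j\omega\in\bS_k$ for all $j$. So it suffices to estimate the term $j=0$.

Let $t=\min(v_x,v_y)$ and write $h_S=h+tP$. The operator $h$ depends on $v_x,v_y$ only through $v_x-v_y$, and $h\ge\omega\cN$. By the min--max principle, the spectral subspace $\mathcal V$ of $h$ for energies below $k\omega+4V_+$ has dimension at most
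\[
M=|S|\,(|S|+1)^{k+4V_+/\omega}.
\]
We work on $\ran P$. Let $\Pi$ be the orthogonal projection onto $P\mathcal V$, and let $R_t=P(h+tP-z)^{-1}P$. By the spectral theorem, $(1-\Pi)R_0$ and $R_0(1-\Pi)$ have norm at most $1/(4V_+)$. Also
\[
R_t=R_0(1-tR_t)=(1-tR_t)R_0 .
\]
Since $0\le t\le V_+$, we get
\[
\norm{R_t}\le\norm{\Pi R_t\Pi}+\norm{(1-\Pi)R_t}+\norm{R_t(1-\Pi)}\le\norm{\Pi R_t\Pi}+\frac1{2V_+}+\frac12\norm{R_t}.
\]
Thus $\norm{R_t}\le2\norm{\Pi R_t\Pi}+1/V_+$. The projection $\Pi$ does not depend on $t$. Applying Lem.\ \ref{lem:scalar} to the at most $M^2$ matrix entries of $\Pi R_t\Pi$ gives $\int_0^{V_+}\norm{R_t}^s\di t\le CM^2$. If $x=y$ this is the required bound. If $x\ne y$, we use that $(t,v_x-v_y)$ has a density bounded by $\norm\rho_\infty^2$ on $[0,V_+]\times[-V_+,V_+]$.
\end{proof}

\section{The displaced oscillator}
Here $b$ is the annihilation operator of a single oscillator, $\ket n$ is the $n$-th eigenvector of $b^\dagger b$, and $D(\beta)=\e^{\beta b^\dagger-\bar\beta b}$. The first lemma is an operator norm version of \cite[Prop.\ 1.2]{MS}. It applies to $f(n)=\nu|\sqrt n-\sqrt\xi|$ for every $\xi\ge0$.

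\begin{lemma}\label{lem:disp}
Let $f:\N_0\to[0,\infty)$ satisfy $|f(n+1)-f(n)|\le\nu/\sqrt{n+1}$, and write $f$ also for $f(b^\dagger b)$. Then
\[
\norm{\e^fD(\beta)\phi}\le\e^{2|\beta|\sinh\nu}\norm{\e^f\phi}.
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume that $f$ is bounded, and then that $\phi$ is a finite combination of the $\ket n$. Let $Z=\beta b^\dagger-\bar\beta b$ and $\phi_t=\e^f\e^{tZ}\phi$. Then
\[
\frac{\di}{\di t}\norm{\phi_t}^2=\ip{\phi_t}{(\e^fZ\e^{-f}-\e^{-f}Z\e^f)\phi_t}.
\]
The operator on the right has entries only between $n$ and $n+1$. Their modulus is
\[
2|\beta|\sqrt{n+1}\,\sinh|f(n+1)-f(n)|\le2|\beta|\sinh\nu .
\]
So its norm is at most $4|\beta|\sinh\nu$, and Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\beta>0$ and $Y_n=(b-\beta)^\dagger(b-\beta)-n$. Then $(Y_n-z)^{-1}\ket n\to0$ as $n\to\infty$, for every nonreal $z$.
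\end{lemma}

\begin{proof}
The matrix of $Y_n$ is tridiagonal. For fixed integers $i$ and $j$, the entry $\dirac{n+i}{n^{-1/2}Y_n}{n+j}$ tends to $-\beta$ if $|i-j|=1$ and to $0$ otherwise. So the moments of $n^{-1/2}Y_n$ in the state $\ket n$ converge to those of $-2\beta\cos\theta$, with $\theta$ uniform on the circle. This law has compact support, so the spectral measures converge weakly to it. It has no atom at zero. Hence the spectral measure of $Y_n$ in the state $\ket n$ gives every bounded interval a weight that tends to zero, and the lemma follows.
\end{proof}

\end{document}
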